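# Spirals under deep diagonal maps: a short proof of invariance, and precompactness for every k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou proved that the deep diagonal map $T_k$ preserves the $k$-spirals of types $\alpha$ and $\beta$, and that their orbits are precompact when $k=2,3$. We give a short, self-contained proof of both results. Invariance, for both types and both time directions, comes from one Plücker relation. Precompactness comes from one conserved function. The argument works for every $k$, so it also proves Zou's precompactness conjecture.

## 1. Introduction

Fix integers $k,n\ge2$. A *twisted $n$-gon* is a sequence $P:\mathbb Z\to\mathbb{RP}^2$ with no three consecutive points collinear, together with a projective map $\phi$, the monodromy, such that $P_{i+n}=\phi(P_i)$. Twisted polygons converge when their vertices and monodromies do. Let $\mathcal P_n$ be the quotient space by $\mathrm{PGL}_3(\mathbb R)$. The *deep diagonal map* is
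$$T_k(P)_i=P_iP_{i+k}\cap P_{i+1}P_{i+k+1}.$$

Following Zou [Z], call $P$ a *$k$-spiral of type $\alpha$ or $\beta$* if, for every $N\in\mathbb Z$, some $g\in \mathrm{GL}_3(\mathbb R)$ moves the points $P_i$, $i\ge N$, to points $X_i=(x_i,y_i,1)$ of the affine chart so that for all $i\ge N$:

**(a)** $\det(X_i,X_{i+1},X_{i+2})>0$ and $\det(X_i,X_{i+1},X_{i+k})>0$.

**(b)** *Type $\alpha$:* $X_{i+k}$ is interior to the triangle $X_iX_{i+1}X_{i+k+1}$. *Type $\beta$:* $X_{i+k+1}$ is interior to the triangle $X_iX_{i+1}X_{i+k}$.

Fix either type, and let $\mathcal S\subset\mathcal P_n$ be the set of classes of $k$-spirals of that type.

**Theorem 1.** *For all $k,n\geq 2$, the map $T_k$ is a bijection of $\mathcal S$ onto itself.*

**Theorem 2.** *For all $k,n\ge2$, there is a $T_k$-invariant function $H:\mathcal S\to\mathbb R$ whose sublevel sets are compact and closed in $\mathcal P_n$. Hence, for every $[P]\in\mathcal S$, the closure in $\mathcal P_n$ of the orbit $\{T_k^m[P]:m\in\mathbb Z\}$ is a compact subset of $\mathcal S$.*

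### Previous results

Theorem 1 is [Z, Theorem 1.1]. Its proof there consists of orientation lemmas followed by four barycentric computations, one for each type and time direction.

Precompactness for $k=3$ and $k=2$ is [Z, Theorems 1.3 and 1.4]. For $k=3$, Zou identifies each type with a cell in corner-invariant coordinates, derives and factors a birational formula for $T_3$, finds four invariants, and bounds the coordinates case by case. The case $k=2$ needs a separate argument. Precompactness for all $k$ is [Z, Conjecture 1.2]. To my knowledge there are no other proofs of Zou's theorems, and the conjecture was open for every $k\ge4$.

### What is new

Sections 2 and 3 prove Theorem 1 with no case division: the type is a sign $\varepsilon$, and every step is an equivalence. Section 4 proves Theorem 2 without corner invariants. It contains both of Zou's precompactness theorems and settles the conjecture. No outside result is used beyond elementary linear algebra and topology.

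### Credit for the ideas

The normalized recurrence (1) and the rule (5) for its coefficients are due to Gekhtman, Shapiro, Tabachnikov and Vainshtein [GSTV]; we rederive them. Our starting point is that, for a spiral, all the coefficients have the same sign.

Using conserved quantities to obtain compactness goes back to Schwartz [S1, S2]. For $k=2$, the ingredients of $H$ come from the integrals of [S3], which Zou also uses. Identity (7) is a form of the octahedron recurrence, linked to the pentagram map in [S3]. The inequality $C_i>0$ below is Zou's observation on the orientation of "transversals". The sign argument in Section 4 was suggested by the counting of sign changes for delay equations [MS].

## 2. Spirals as solutions of a recurrence

Put $\varepsilon=-1$ for type $\alpha$ and $\varepsilon=+1$ for type $\beta$.

A *chain* is a sequence $V=(V_i)_{i\in\mathbb Z}$ spanning $\mathbb R^3$, together with $n$-periodic sequences $a_i,b_i>0$ and a matrix $M\in\mathrm{GL}_3(\mathbb R)$, such that $V_{i+n}=MV_i$ and
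$$V_{i+k+1}-V_{i+k}=\varepsilon\,(a_iV_i+b_{i+1}V_{i+1}).\tag{1}$$
Chains converge when $M$ and each $V_i,a_i,b_i$ converge.

Write $[p,q,r]=\det(V_p,V_q,V_r)$, and set
$$D_i=[i-1,i,i+1],\qquad B_i=[i,i+1,i+k],\qquad C_i=-\varepsilon\,[i-k,i,i+k].$$
Substituting (1) for $V_{i+k+1}$ gives
$$
\begin{aligned}
[i,\,i+1,\,i+k+1]&=B_i,\\
[i,\,i+k,\,i+k+1]&=-\varepsilon\, b_{i+1}B_i,\\
[i+1,\,i+k,\,i+k+1]&=\varepsilon\, a_iB_i.
\end{aligned}\tag{2}
$$

Call a chain *positive* if it satisfies two conditions.

**(P1)** $D_i>0$ and $B_i>0$ for all $i$.

**(P2)** For every $N$, some linear functional $\ell$ has $\ell(V_i)>0$ for all $i\ge N$.

**Lemma 3.** *A twisted $n$-gon is a $k$-spiral of the given type if and only if it lifts to a positive chain. This chain is unique up to a positive scalar.*

*Proof.* Let $V$ be a positive chain. Given $N$, take $\ell$ from (P2) and a matrix $g$ with last row $\ell$ and $\det g>0$. The points $X_i=gV_i/\ell(V_i)$, $i\ge N$, satisfy (a). Equation (1) expresses $X_{i+k}$ (if $\varepsilon=-1$) or $X_{i+k+1}$ (if $\varepsilon=1$) as a positive combination of the other three points, which are not collinear by (2). The last coordinate shows that the coefficients sum to $1$. This is (b).

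Conversely, let $P$ be a spiral. By (a) and (b), neither $P_{i+k}$ nor $P_{i+k+1}$ is on the line $P_iP_{i+1}$. So a lift of either point determines a unique lift of the other for which $V_{i+k+1}-V_{i+k}$ lies in the plane over that line. Thus $P$ has a lift $V$ satisfying (1) with some real coefficients, and it is unique up to one overall scalar. Uniqueness, applied to the polygon $(P_{i+n})=(\phi P_i)$, gives $V_{i+n}=MV_i$ for a matrix $M$ representing $\phi$. Hence the coefficients are $n$-periodic.

It remains to check signs. Fix $N$, take $g$ from the definition of a spiral, and write $gV_i=t_iX_i$. The vectors $X_i,X_{i+1},X_{i+k},X_{i+k+1}$ satisfy only one linear relation up to scale. Comparing (1) with the convex combination in (b) shows that, for $i\ge N$, the four numbers
$$t_{i+k+1},\qquad t_{i+k},\qquad a_it_i,\qquad b_{i+1}t_{i+1}$$
have the same strict sign. After replacing $g$ by $-g$ if necessary, we therefore have $t_i>0$ for all $i\ge N+k$. For these $i$, it follows that $a_i,b_{i+1}>0$, that the last row of $g$ is positive on $V_i$, and that $D_{i+1}$ and $B_i$ have the sign of $\det g$. Since $N$ is arbitrary, exactly one of $V$ and $-V$ is a positive chain. ∎

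So $\mathcal S$ is the set of positive chains modulo linear maps of positive determinant.

## 3. Invariance

Let $V$ be any chain, and put $s_i=a_i+b_i$. Define $W=TV$ by
$$W_i=V_{i+k}+\varepsilon a_iV_i,\qquad W_{i-1}=V_{i+k}-\varepsilon b_iV_i.\tag{3}$$
Equation (1) says exactly that these two formulas define the same sequence. For a spiral, they show that $W_i$ represents the intersection of $P_iP_{i+k}$ and $P_{i+1}P_{i+k+1}$. Thus $T$ lifts $T_k$.

The pair (3) is equivalent to
$$s_iV_i=\varepsilon\,(W_i-W_{i-1}),\qquad s_iV_{i+k}=a_iW_{i-1}+b_iW_i.\tag{4}$$
Compare the first equation at index $i+k$ with the second at index $i$. This shows that $W$ is a chain, with the same $M$ and with coefficients
$$a'_{i-1}=a_i\,\frac{s_{i+k}}{s_i},\qquad b'_i=b_i\,\frac{s_{i+k}}{s_i}.\tag{5}$$

These steps are reversible. Given a chain $W$ with coefficients $a',b'$, equation (5) forces $s_{i+k}=a'_{i-1}+b'_i$, and then determines $a_i,b_i>0$ with sum $s_i$. The first equation in (4) defines $V$, and the second follows from the recurrence for $W$. So (3) holds, and hence so does (1). Therefore **$T$ is a homeomorphism of the space of chains.** It commutes with linear maps.

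**Proof of Theorem 1.** By Lemma 3, it suffices to show that $V$ is positive if and only if $W$ is.

Condition (P2) passes from $V$ to $W$ because one of the formulas (3) has positive coefficients. It passes from $W$ to $V$ by the second formula in (4).

For (P1), let $D'_i,B'_i$ be the determinants of $W$. By (4) and (3),
$$W_{i-1}\wedge W_i=-\varepsilon s_i\,V_i\wedge V_{i+k}.$$
Wedge this with $W_{i+1}=W_i+\varepsilon s_{i+1}V_{i+1}$, and separately with $W_{i+k-1}=V_{i+2k}-\varepsilon b_{i+k}V_{i+k}$. We get
$$D'_i=s_is_{i+1}B_i,\qquad B'_{i-1}=s_i\,C_{i+k}.\tag{6}$$
The three-term Plücker relation at $V_i$ is
$$
\begin{aligned}
[i-1,i,i+1]\,[i-k,i,i+k]={}&[i-k,i,i+1]\,[i-1,i,i+k]\\
&-[i-k,i-1,i]\,[i,i+1,i+k].
\end{aligned}
$$
By (2), it reads
$$\boxed{\,D_i\,C_i=b_{i-k+1}B_{i-k}B_{i-1}+a_{i-k-1}B_{i-k-1}B_i.\,}\tag{7}$$
So if every $B_j$ is positive, then $D_i$ and $C_i$ have the same strict sign. With each inequality understood for all indices, (7) and (6) give
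$$D,B>0\iff B,C>0\iff D',B'>0.\qquad∎$$

## 4. Precompactness

By (5), $a'_{i-1}+b'_i=s_{i+k}$, and the factors $s_{i+k}/s_i$ have product $1$ over a period. Hence $\sum(a_i+b_i)$ and $\prod a_ib_i$, taken over a period, are preserved by $T$. So is
$$H=\sum_{i=1}^n\big(a_i-\log a_i+b_i-\log b_i\big).$$
By Lemma 3, $H$ is a well-defined function on $\mathcal S$. The function $t-\log t$ is positive and tends to $\infty$ at both ends of $(0,\infty)$. Thus **a bound on $H$ confines all the $a_i,b_i$ to a compact subset of $(0,\infty)$.**

We now show that a spiral cannot degenerate while its coefficients stay in such a set. Since (1) can be solved for either $V_i$ or $V_{i+k+1}$, every spanning solution of (1) with positive coefficients has the following property:

$(*)$ *No nonzero linear functional vanishes on $k+1$ consecutive vectors $V_i$.*

**Proposition 4.** *If positive chains $V^\nu$ converge to a chain $V$, then $V$ is positive.*

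*Proof.* **Step 1: condition (P2).** Given $N$, choose unit functionals $\ell_\nu$ positive on $V_i^\nu$ for $i\ge N-2k$. Pass to a subsequence with $\ell_\nu\to\ell$. The numbers $\ell(V_i)$ are nonnegative for $i\ge N-2k$, so by (1) they are monotone for $i\ge N-k$. If $\ell(V_j)=0$ for some $j\ge N$, they would vanish for all $j-k\le i\le j$ or for all $j\le i\le j+k$. This contradicts $(*)$. Hence $\ell(V_i)>0$ for $i\ge N$.

**Step 2: a degeneracy produces three isolated zeros.** By continuity, $D_i,B_i\ge0$. By Section 3, every $T^mV$ is also a limit of positive chains. It therefore suffices to show that no such limit has a vanishing $D_i$; then $B_i\neq0$ follows from (6).

Suppose instead that a functional $f\ne0$ vanishes on three consecutive $V_i$. Call a maximal interval of indices where $f$ vanishes on a chain a *run*. Runs are finite by $(*)$. The *end signs* of a run are the signs of $f$ just before and just after it.

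If a chain $W$ has a run $\{p,\dots,q\}$ with $p<q$ and end signs $(\lambda,\rho)$, then the two formulas (4) show that $T^{-1}W$ has the runs
$$
\begin{aligned}
&\{p+1,\dots,q\}&&\text{with end signs }(-\varepsilon\lambda,\ \varepsilon\rho),\\
&\{p+1+k,\dots,q+k\}&&\text{with end signs }(\lambda,\ \rho).
\end{aligned}
$$
Apply $T^{-1}$ to $V$ until our run has length exactly three, and then apply it twice more. We obtain a chain $U$, a limit of positive chains $U^\nu$, with three runs $\{j\},\{j+k\},\{j+2k\}$ whose end signs have the form
$$(\lambda,\rho),\qquad(-\varepsilon\lambda,\varepsilon\rho),\qquad(\lambda,\rho).\tag{8}$$
The signs alternate on one side and are constant on the other.

**Step 3: this pattern is impossible.** Apply Step 1 to $U$ with $N=j-1$, and put $X_i=U^\nu_i/\ell_\nu(U^\nu_i)$ for $i\ge N$. As in Lemma 3, these points satisfy (a) and (b) in the affine plane $\ell_\nu=1$. For vectors $u,w$ parallel to this plane, write $\omega(u,w)=\det(X,u,w)$, where $X$ is any point of the plane.

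The edges $e_i=X_{i+1}-X_i$ satisfy
$$\omega(e_i,e_{i+1})>0,\qquad \operatorname{sign}\omega(e_i,e_{i+k})=-\varepsilon.\tag{9}$$
The first statement is (a). For the second, note that
$$\omega(e_i,e_{i+k})=\det(X_i,X_{i+1},X_{i+k+1})-\det(X_i,X_{i+1},X_{i+k}),$$
and that the interior point in (b) gives the smaller of these two positive determinants.

For $m=0,1,2$, let $u_m=e_{j+mk-1}$ and $w_m=e_{j+mk}$ be the two edges at $X_{j+mk}$. As $\nu\to\infty$, we have $f(X_{j+mk})\to0$, while $f(X_{j+mk\pm1})$ tend to nonzero limits with the signs (8). Fix a large $\nu$. Then all $f(u_m),f(w_m)$ are nonzero, one of these two sequences alternates in sign, and the other has constant sign.

Choose a second linear coordinate $\xi$ with $\omega=f\wedge\xi$, and let $\sigma=\xi/f$ denote slope. Then
$$\omega(u,w)=f(u)f(w)\,\big(\sigma(w)-\sigma(u)\big).$$
By the second part of (9), the sequences $\sigma(u_m)$ and $\sigma(w_m)$ are monotone in opposite directions. So $\sigma(w_m)-\sigma(u_m)$ is monotone in $m$. By the first part of (9), this difference has the sign of $f(u_m)f(w_m)$, which changes twice as $m$ runs through $0,1,2$. A monotone sequence cannot change sign twice. ∎

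**Proof of Theorem 2.** Fix $c\in\mathbb R$. Let $K$ be the set of positive chains with $H\le c$ for which the $3\times(k+1)$ matrix $A=(V_0\ \cdots\ V_k)$ has orthonormal rows. Every class in $\mathcal S$ with $H\le c$ has a representative in $K$: the matrix $A$ has rank $3$ by $(*)$, so we may replace $V$ by $(AA^{\mathsf T})^{-1/2}V$.

Any sequence in $K$ has a subsequence along which $A$ converges and the coefficients converge to positive limits. By (1), every $V_i$ then converges, and so does $M=(V_n\ \cdots\ V_{n+k})A^{\mathsf T}$. In the limit, $MA=(V_n\ \cdots\ V_{n+k})$ has rank $3$ by $(*)$, so $M$ is invertible. The limit is thus a chain, and it lies in $K$ by Proposition 4. Hence $K$ is compact, and so is its image $\{H\le c\}\subset\mathcal S$.

Since we have not assumed that $\mathcal P_n$ is Hausdorff, we also check that this image is closed. Suppose that $P^\nu\to P$ are polygons coming from $K$, and that $g_\nu P^\nu\to Q$ for some twisted $n$-gon $Q$. Pass to a subsequence with
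$$g_\nu/\|g_\nu\|\to g,\qquad g_\nu^{-1}/\|g_\nu^{-1}\|\to h.$$
The product $gh$ is a scalar matrix. If it is nonzero, then $Q=gP$, as required. Otherwise $g$ or $h$ has rank one, with kernel a projective line $L$ and image a point $z$.

Recall that three consecutive $Q_i$ are in general position, as are $P_i,P_{i+1},P_{i+k},P_{i+k+1}$.

- If $g$ has rank one, every $i$ satisfies $P_i\in L$ or $Q_i=z$. These two sets of indices have upper densities at most $\frac12$ and $\frac13$.
- If $h$ has rank one, every $i$ satisfies $Q_i\in L$ or $P_i=z$. The upper densities are at most $\frac23$ and $\frac14$.

Both sums are less than $1$, so neither case occurs. Thus $\{H\le c\}$ is closed in $\mathcal P_n$. Since $H$ is invariant, taking $c=H([P])$ gives the statement about the orbit of $[P]$. ∎
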